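\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notat}[thm]{Notation}
\newtheorem{ex}[thm]{Example}

\newcommand{\lra}{\longrightarrow}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Fam}{\mathcal{S}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}

\title[Linear spaces in the general hyperplane section]{Linear Spaces in the General Hyperplane Section of a Variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

Abstract: Let $X\subset\PP^N$ be cut out by forms of degree at most $d$, in characteristic zero. We ask how large $N$ has to be in order that every linear space of codimension $r$ in a general hyperplane, if it lies on $X$, be the section of a linear space lying on $X$. We prove that for each $d\geq 2$ the threshold has order $r^{3/2}$. Examples of this size occur among intersections of quadrics, and among hypersurfaces of every degree $d\geq 3$. As an application, we show that a form of degree $d$ has slice rank at most $r$ as soon as its restrictions to $O(\sqrt{d}\,r^{3/2})$ variables do. For slice rank two, we prove that five variables are necessary and sufficient in every degree $d\geq 2$.

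\newpage

If a projective variety $X\subset\PP^N$ contains a linear space of codimension $r$ in $\PP^N$, then its section by a general hyperplane $H$ contains a linear space of codimension $r$ in $H$. For $r=1$ and $N\geq 3$ the converse holds, by Bertini's Theorem. For $r=2$ it already fails in $\PP^4$: a smooth quadric or cubic threefold contains no plane, although all of its hyperplane sections contain lines. One expects the converse to be true again when $N$ is large with respect to $r$, and the problem is to find out how large.

This is a lifting problem, of the kind studied by O.A.~Laudal, by L.~Gruson and C.~Peskine, and by C.~Huneke and B.~Ulrich for the hypersurfaces that contain a general section (see \cite{L}, \cite{GP}, \cite{HU}). For linear spaces, it has attracted attention because of its relation to the slice rank. The slice rank of a form is the least codimension of a linear space on which the form vanishes. By the noetherianity theorems of H.~Derksen, R.H.~Eggermont and A.~Snowden for cubics, and of J.~Draisma in general (see \cite{DES}, \cite{D}), there is a least integer $n(r,d)$ with the following property: a form of degree $d$ has slice rank at most $r$ whenever all its restrictions to $n(r,d)$ variables do. These theorems give no value for $n(r,d)$. For cubics, a bound quadratic in $r$ follows from the work of A.~Polishchuk and C.~Wang \cite{PW}, which continues that of D.~Kazhdan and A.~Polishchuk \cite{KP}. C.~Flavi, F.~Gesmundo, A.~Oneto and E.~Ventura \cite{FGOV} proved that $n(2,3)\leq 14$. Related results for coordinate restrictions of tensors, in which some loss of rank is allowed, are due to T.~Karam \cite{K}.

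In {\em Section 1} we fix the notation, and we translate the lifting problem into a question about families of maximal linear subspaces of $X$.

{\em Section 2} contains the bounds that do not involve the equations of $X$. A dimension count of a classical type shows that all linear spaces of codimension $r$ lift if $N\geq\binom{r+2}{2}$. For $r=2$ we improve this to the optimal condition $N\geq 5$ (see Corollary~\ref{degreefree}).

The main result is in {\em Section 3}. In Theorem~\ref{main} and Corollary~\ref{lifting} we prove that, if $X$ is cut out by forms of degree at most $d$, then all linear spaces of codimension $r$ lift as soon as
$$N>r+6\sqrt{d}\,(r+1)^{3/2}.$$
No hypothesis is needed on the dimension of $X$, on its singularities, or on the number of its equations. As in the classical lifting theorems, we differentiate with respect to the hyperplane. This produces a linear space of bilinear forms, whose general member has large rank, and which is spanned by a few families of forms of small rank. Lemma~\ref{ranklemma} compares the two ranks, and it is where the exponent $3/2$ comes from.

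In {\em Section 4} we show that this exponent is the right one. For every $r\geq 7$ we construct intersections of quadrics, and hypersurfaces of any degree $d\geq 3$, for which lifting fails and $N>r+\frac15(r+1)^{3/2}$. This determines the order of the lifting threshold for each fixed $d$ (Theorem~\ref{order}). We do not determine the best constant, nor whether it has to grow with $d$.

{\em Section 5} is devoted to the slice rank. In Theorem~\ref{slice} we show that $n(r,d)=O(\sqrt d\,r^{3/2})$, and that $n(2,d)=5$ for all $d\geq 2$. The upper bounds hold for tensors as well. We do not know whether the exponent $3/2$ is optimal for $n(r,d)$, as it is for lifting (see Remark~\ref{open}).

\section{Preliminaries and Notation}

We work over an algebraically closed field $K$ of characteristic $0$. Let $V$ be a vector space of dimension $N+1$, and let $\PP^N$ be the space of lines through the origin of $V$. We identify a closed subset $X\subset\PP^N$ with its affine cone in $V$. Unless we say otherwise, {\em dimensions are those of vector spaces and of affine cones}. We do not assume that $X$ is irreducible, and ``cut out'' is always meant set-theoretically. For a linear subspace $\Lambda\subset V$, we write $\Lambda^\perp\subset V^*$ for the space of linear forms that vanish on $\Lambda$.

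\begin{defn}
Let $H\subset V$ be a hyperplane. A linear subspace $\Lambda\subset X\cap H$ {\em lifts} if $\Lambda=\Lambda'\cap H$ for some linear subspace $\Lambda'\subset X$ that is not contained in $H$.
\end{defn}

Notice that the codimension of $\Lambda'$ in $V$ equals that of $\Lambda$ in $H$.

A linear subspace of $X$ is {\em maximal} if it is not properly contained in another linear subspace of $X$. Maximal subspaces may have different dimensions. In the Grassmannian of $m$-dimensional subspaces of $V$, those that lie on $X$ form a closed set, and so do those that lie in an $(m+1)$-dimensional linear subspace of $X$. Hence maximality is an open condition on the $m$-dimensional linear subspaces of $X$.

\begin{defn}
A {\em family of type $(m,k)$} is an irreducible, locally closed subset $\Fam$ of the Grassmannian of subspaces of $V$ of dimension $m$ and codimension $k\geq 1$. The family is {\em dominant} if a general hyperplane contains one of its members, that is, if the projection
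\begin{equation}\label{proj}
\{(\Lambda,\ell)\;|\;\Lambda\in\Fam,\ \ell\in\Lambda^\perp\}\lra V^*
\end{equation}
has dense image.
\end{defn}

The source of (\ref{proj}) is a vector bundle of rank $k$ on $\Fam$, and the target has dimension $m+k$. Therefore a dominant family has dimension at least $m$, and its nonempty open subsets are dominant.

\begin{notat}
We denote by $\mu(k,d)$ the supremum of the integers $m$ for which there exist a closed cone $X\subset K^{m+k}$, cut out by forms of degree at most $d$, and a dominant family of type $(m,k)$ consisting of maximal linear subspaces of $X$.
\end{notat}

A maximal linear subspace of $X$ that lies in $H$ does not lift. The next lemma shows that there is no other obstruction, so that the numbers $\mu(k,d)$ govern the lifting problem.

\begin{lemma}\label{reduction}
Let $X\subset\PP^N$ be cut out by forms of degree at most $d$, and assume that $N-r>\mu(k,d)$ for $k=1,\ldots,r+1$. If $H$ is a general hyperplane, then every linear subspace of $X\cap H$ of codimension at most $r$ in $H$ lifts.
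\end{lemma}

\begin{proof}
The maximal linear subspaces of $X$ of codimension between $1$ and $r+1$ in $V$ form finitely many families. Their members have dimension at least $N-r$, so none of these families is dominant. Hence $H$ contains none of their members.

Let $\Lambda\subset X\cap H$ have codimension at most $r$ in $H$, and let $\Lambda_1\supseteq\Lambda$ be a maximal linear subspace of $X$. Its codimension in $V$ is at most $r+1$, so there is a vector $v\in\Lambda_1$ that is not in $H$. Then $\Lambda'=\Lambda+Kv$ lies on $X$, and $\Lambda'\cap H=\Lambda$.
\end{proof}

The characteristic enters mainly through generic smoothness: the closure of the image of a morphism from a smooth irreducible variety to a vector space has dimension equal to the rank of the differential at a general point.

\section{Bounds that do not depend on the degree}

We begin with the most familiar linear spaces that do not lift.

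\begin{ex}\label{quadric}
Let $X$ be defined by a nondegenerate quadratic form on a space of dimension $2m+1$. Its maximal linear subspaces have dimension $m$. On a general hyperplane the form is still nondegenerate, so it has isotropic subspaces of dimension $m$ there. Hence $\mu(k,d)\geq k-1$ for all $d\geq 2$.
\end{ex}

An upper bound is obtained by requiring the members of a family to pass through general points, one point at a time. This kind of count goes back at least to B.~Segre's study of varieties with many linear spaces \cite{S}.

\begin{prop}\label{chain}
Let $\Fam$ be a family of type $(m,k)$ of maximal linear subspaces of $X$. Let $Z$ be the closure of the union of its members, and let $\rho=\dim Z-m$. Then $\rho\leq k-1$ and $\dim\Fam\leq\binom{\rho+1}{2}$. In particular,
$$\mu(k,d)\leq\binom{k}{2}.$$
\end{prop}

\begin{proof}
The cone $Z$ is irreducible and contained in $X$. We use induction on $\rho$. If $\rho=0$, then $\Fam$ is a point. Let $\rho>0$. By maximality, $Z$ is not a linear space. In particular $Z\neq V$, so $\rho\leq k-1$.

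The vectors $x$ such that $Z+Kx=Z$ form a linear subspace of $Z$, so a general $x\in Z$ is not one of them. For such an $x$, the members of $\Fam$ that contain $x$ form a set of dimension $\dim\Fam-\rho$. Let $\Fam'$ be an irreducible component of it of that dimension, and let $Z'\subseteq Z$ be the closure of the union of the members of $\Fam'$. Since $Z'+Kx=Z'$, we have $Z'\neq Z$. By induction, $\dim\Fam-\rho=\dim\Fam'\leq\binom{\rho}{2}$.

The last assertion follows, since a dominant family has dimension at least $m$.
\end{proof}

For $k=2$ this agrees with Example~\ref{quadric}. For $k=3$ the two bounds differ by one, and the example gives the correct value.

\begin{prop}\label{three}
We have $\mu(3,d)=2$ for every $d\geq 2$.
\end{prop}

\begin{proof}
We must exclude a dominant family $\Fam$ of type $(3,3)$ of maximal linear subspaces. In this proof we use projective language, so that $\Fam$ is a family of planes in $\PP^5$. By Proposition~\ref{chain}, $\dim\Fam=3$ and the planes sweep out an irreducible hypersurface $Z$, which is not a hyperplane.

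Let $x\in Z$ be general, and let $\Fam'$ and $Z'$ be as in the previous proof. Then $\Fam'$ is a curve, and $Z'$ is an irreducible threefold which is a cone with vertex $x$. Since the planes are maximal, $\deg Z'\geq 2$. Therefore a general $\PP^3$ through $x$ meets $Z'$ in at least two distinct lines through $x$. The variety of pairs $(x,\PP^3)$ with $x\in Z\cap\PP^3$ is irreducible. It follows that the section of $Z$ by a general $\PP^3$ is an irreducible surface with at least two lines through its general point. It is classical that such a surface is a plane or a quadric. Hence $Z$ is a quadric.

The members of $\Fam$ are maximal in $Z$. If $Z$ is singular, they all contain its vertex. If $Z$ is smooth, every hyperplane that contains one of them is tangent to $Z$. In both cases $\Fam$ is not dominant.
\end{proof}

Together with Lemma~\ref{reduction}, the two propositions give the following.

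\begin{cor}\label{degreefree}
Let $X\subset\PP^N$ be any closed subset, and let $H$ be a general hyperplane. Assume that $N\geq\binom{r+2}{2}$, or that $r=2$ and $N\geq 5$. Then every linear subspace of $X\cap H$ of codimension at most $r$ in $H$ lifts.
\end{cor}

\begin{rem}
The family of Example~\ref{quadric} has dimension exactly $\binom k2$. So the bound on $\dim\Fam$ in Proposition~\ref{chain} is sharp, and a better bound for $\mu(k,d)$ cannot come from the inequality $m\leq\dim\Fam$ alone.
\end{rem}

\section{Conditions for a linear space to lift}

We first isolate the linear algebra that we need. We are given a family of bilinear forms of small rank, whose left kernels contain subspaces defined by equations that are {\em linear in the parameter}. We want to bound the rank of a linear combination of these forms. The proof uses tangent spaces at a few general points, as in Terracini's Lemma, together with an observation on matrices of bounded rank due to H.~Flanders \cite{F}. What is left of the family after projecting from these tangent spaces has small dimension, and we reach all of it from a small linear space of parameters.

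\begin{lemma}\label{ranklemma}
Let $T$, $\Lambda$, $E$, $P$ be finite-dimensional vector spaces. Let $\Theta$ be a linear map from $P$ to the space of bilinear forms on $T\times\Lambda$, let $q:E\to P$ be a polynomial map, and let $L:T\times E\to K^b$ be a bilinear map. Assume that
\begin{equation}\label{hyp}
L(\eta,e)=0\;\;\Longrightarrow\;\;\Theta(q(e))(\eta,x)=0\;\;\mbox{for all } x\in\Lambda .
\end{equation}
Let $P_0\subseteq P$ be a subspace, let $P_1$ be the span of $P_0$ and $q(E)$, and let $\delta=\dim P_1/P_0$. Then every element of $P_1$ is congruent modulo $P_0$ to an element $u$ such that
$$\rank\Theta(u)\leq 2b\sqrt{2\delta}.$$
\end{lemma}

\begin{proof}
We may assume that $\delta>0$. For $e\in E$, set
$$T_e=\{\eta\in T\;|\;L(\eta,e)=0\},\qquad U_e=Kq(e)+\im(dq_e)\subseteq P_1,$$
and let $\Lambda_e\subseteq\Lambda$ be the right kernel of $\Theta(q(e))$. The space $T_e$ has codimension at most $b$, and by (\ref{hyp}) it lies in the left kernel of $\Theta(q(e))$. Hence $\Lambda_e$ has codimension at most $b$ as well. Let $E^\circ\subseteq E$ be the dense open set on which the rank of $\Theta(q(e))$ takes its largest value, say $\rho$.

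\smallskip
{\bf Claim.} {\em If $e\in E^\circ$ and $u\in U_e$, then $\Theta(u)$ vanishes on $T_e\times\Lambda_e$.}
\smallskip

This is clear for $u=q(e)$. Let $u=dq_e(e')$, let $\eta\in T_e$ and let $x\in\Lambda_e$. Choose $\eta_1,\ldots,\eta_\rho\in T$ and $x_1,\ldots,x_\rho\in\Lambda$ on which the matrix of $\Theta(q(e))$ is the identity. The matrix of $\Theta(q(e+te'))$ on $\eta_1,\ldots,\eta_\rho,\eta$ and $x_1,\ldots,x_\rho,x$ has determinant
$$t\,\Theta(u)(\eta,x)+\mbox{terms of higher order in } t.$$
By the choice of $\rho$, the determinant is zero for all $t$. This proves the Claim.

We now choose points $e_1,e_2,\ldots$ of $E^\circ$, one after the other. Let $W_0=P_0$. Given $W_{i-1}$, choose $e_i$ so that $W_i=W_{i-1}+U_{e_i}$ has the largest possible dimension, and let $\nu_i=\dim W_i/W_{i-1}$. Then $\nu_1\geq\nu_2\geq\ldots$ and $\sum\nu_i\leq\delta$. Set
$$s=\left\lfloor\sqrt{\delta/2}\right\rfloor,\qquad \nu=\nu_{s+1}.$$
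Then
\begin{equation}\label{snu}
2s\leq\sqrt{2\delta},\qquad \nu\leq\frac{\delta}{s+1}\leq\sqrt{2\delta}.
\end{equation}

Next we find a subspace $\Pi\subseteq E$ of dimension at most $\nu$, such that $W_s$ and $q(\Pi)$ span $P_1$. Denote classes modulo $W_s$ by a bar, and consider
$$\varphi:K\times E\lra P/W_s,\qquad \varphi(c,e)=c\,\bar q(e).$$
For $c\neq 0$, the image of the differential of $\varphi$ at $(c,e)$ is $\bar U_e$. So the differential has generic rank $\nu$, and the closure of the image of $\varphi$ is irreducible of dimension $\nu$. If $\nu=0$, then $\bar q=0$ and we take $\Pi=0$. Otherwise, choose $e_0$ such that $\bar q(e_0)\neq 0$ and $\dim\bar U_{e_0}=\nu$. Let $\Pi$ be spanned by $e_0$ and by $\nu-1$ vectors whose images under $d\bar q_{e_0}$ complete $\bar q(e_0)$ to a basis of $\bar U_{e_0}$. The restriction of $\varphi$ to $K\times\Pi$ has differential of rank $\nu$ at $(1,e_0)$. Its image is therefore dense in the image of $\varphi$, so $\bar q(\Pi)$ and $\bar q(E)$ have the same span, as we wanted.

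Finally, let $P'$ be the span of $U_{e_1},\ldots,U_{e_s}$ and $q(\Pi)$, so that $P_1=P_0+P'$. Let
$$T'=\bigcap_{i=1}^sT_{e_i}\cap\bigcap_{e\in\Pi}T_e,\qquad \Lambda'=\bigcap_{i=1}^s\Lambda_{e_i}.$$
Since $L$ is linear in $e$, the intersection over $\Pi$ can be taken over a basis of $\Pi$. Hence $T'$ has codimension at most $(s+\nu)b$ in $T$, while $\Lambda'$ has codimension at most $sb$ in $\Lambda$. By the Claim and by (\ref{hyp}), $\Theta(u)$ vanishes on $T'\times\Lambda'$ for all $u\in P'$. So $\rank\Theta(u)\leq(2s+\nu)b$, and we conclude by (\ref{snu}).
\end{proof}

We will apply the lemma with $P=\Lambda^\perp$. The obvious choice for $q$ is the differential of an equation of $X$ at a point of $\Lambda$. These differentials need not span $\Lambda^\perp$, and they may even be all zero. So we also have to use terms of higher order, and this is where maximality comes in.

\begin{notat}\label{flag}
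Let $X$ be cut out by forms of degree at most $d$. After multiplying the equations by all monomials of suitable degrees, we may assume that $X$ is cut out by a vector space $I$ of forms of degree exactly $d$. For $F\in I$ and $x,y\in V$, write
$$F(x+ty)=\sum_{a\geq 0}t^aF_a(x,y),\qquad dF_{x+ty}=\sum_{a\geq 0}t^aD_a(F,x,y),$$
where $D_a(F,x,y)\in V^*$. We set $D_{-1}=0$.

Let $\Lambda\neq V$ be a maximal linear subspace of $X$. Starting from $V_0=V$, we define subspaces $V_i$ and integers $j_i$ as follows. Assume that $V_i\supsetneq\Lambda$. By maximality, $V_i\not\subset X$. So there is a least integer $j_i$ such that $F_{j_i}(x,y)\neq 0$ for some $(F,x,y)$ in the space
$$E_i=I\oplus\Lambda\oplus V_i,$$
and $1\leq j_i\leq d$. We define
$$V_{i+1}=\{v\in V_i\;|\;D_{j_i-1}(e)(v)=0\;\mbox{ for all } e\in E_i\}.$$
\end{notat}

\begin{lemma}\label{flaglemma}
With the above notation, $D_a(e)\in\Lambda^\perp$ for all $e\in E_i$ and all $a<j_i$. Moreover, the construction yields a flag
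$$V=V_0\supsetneq V_1\supsetneq\ldots\supsetneq V_p=\Lambda$$
with $p\leq d$.
\end{lemma}

\begin{proof}
Let $j=j_i$. On $E_i$ we have
\begin{equation}\label{contact}
F(x+ty)\equiv 0\pmod{t^j}.
\end{equation}
Differentiating with respect to $x$ in a direction $v\in\Lambda$, we get $dF_{x+ty}(v)\equiv 0$ modulo $t^j$. This is the first assertion, and it shows that $V_{i+1}\supseteq\Lambda$.

Differentiating $F(x+ty)$ with respect to $t$ gives
$$D_{j-1}(F,x,y)(y)=jF_j(x,y).$$
The right hand side is not identically zero on $E_i$, so $V_{i+1}\neq V_i$. The same identity shows that $F_j(x,y)=0$ for $F\in I$, $x\in\Lambda$ and $y\in V_{i+1}$. Hence $j_{i+1}>j_i$ whenever $V_{i+1}\neq\Lambda$, and the construction reaches $\Lambda$ in at most $d$ steps.
\end{proof}

We can now prove the main theorem.

\begin{thm}\label{main}
For all $k,d\geq 1$ we have
$$\mu(k,d)\leq 4\sqrt{2d}\;k^{3/2}.$$
\end{thm}

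\begin{proof}
Let $X$ and $I$ be as in Notation~\ref{flag}, and let $\Fam$ be a dominant family of type $(m,k)$ of maximal linear subspaces of $X$. We are free to replace $\Fam$ by a nonempty open subset.

We may assume that the flags of Lemma~\ref{flaglemma} are the fibers of a flag of subbundles of the trivial bundle $\Fam\times V$, and that the integers $j_i$ are constant on $\Fam$. Indeed, suppose that the spaces $V_i$ form a subbundle. Then $j_i$ is upper-semicontinuous, hence constant on an open set. On that set, $V_{i+1}$ is the kernel of a map of vector bundles, and this map has constant rank on a smaller open set. We may also assume that $\Fam$ is smooth, and that $\Fam\times V$ has a frame adapted to the flag.

By generic smoothness, there is a point $(\Lambda,\ell)$ at which the differential of (\ref{proj}) is surjective. From now on, $V_i$ and $E_i$ are the spaces attached to this $\Lambda$. For $\sigma\in\Fam$, let $g(\sigma)\in GL(V)$ carry the frame at $\Lambda$ to the frame at $\sigma$. Let $T$ be the tangent space of $\Fam$ at $\Lambda$. The derivative of $g$ along $\eta\in T$ is an endomorphism of $V$, which we write as $v\mapsto\eta v$. For $u\in\Lambda^\perp$, define a bilinear form on $T\times\Lambda$ by
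$$\Theta(u)(\eta,x)=u(\eta x).$$

In the trivialization given by $g$, the map (\ref{proj}) becomes
$$\Fam\times\Lambda^\perp\lra V^*,\qquad (\sigma,u)\longmapsto u\circ g(\sigma)^{-1}.$$
Its differential at $(\Lambda,\ell)$ is $(\eta,u)\mapsto u-\ell\circ\eta$. Since this is surjective, every linear form on $\Lambda$ is of the form $x\mapsto\ell(\eta x)$ for some $\eta\in T$. In other words,
\begin{equation}\label{fullrank}
\rank\Theta(\ell)=m.
\end{equation}

Fix $i$ with $0\leq i<p$, and let $j=j_i$. Consider the maps
$$q=D_{j-1}:E_i\lra\Lambda^\perp,\qquad L:T\times E_i\lra V/\Lambda\oplus V/\Lambda\cong K^{2k},$$
where $L(\eta,(F,x,y))$ is the pair of the classes of $\eta x$ and $\eta y$. The first map is polynomial and the second is bilinear. We check that they satisfy (\ref{hyp}).

The congruence (\ref{contact}) holds at every point of $\Fam$. So for all $e=(F,x,y)\in E_i$ and all $\sigma\in\Fam$,
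$$F\bigl(g(\sigma)(x+ty)\bigr)\equiv 0\pmod{t^j}.$$
Differentiating along $\eta\in T$ gives $dF_{x+ty}(\eta x+t\,\eta y)\equiv 0$ modulo $t^j$. The coefficient of $t^{j-1}$ is
$$D_{j-1}(e)(\eta x)+D_{j-2}(e)(\eta y)=0.$$
This is an identity on $E_i$. We differentiate it with respect to $x$, in a direction $x'\in\Lambda$, and obtain
$$D_{j-1}(e)(\eta x')+(\partial_{x'}D_{j-1})(e)(\eta x)+(\partial_{x'}D_{j-2})(e)(\eta y)=0.$$
By Lemma~\ref{flaglemma}, the maps $D_{j-1}$ and $D_{j-2}$ send $E_i$ to $\Lambda^\perp$, and so do their derivatives. If $L(\eta,e)=0$, then $\eta x$ and $\eta y$ belong to $\Lambda$, so the last two terms vanish. What remains is $\Theta(q(e))(\eta,x')=0$, which is (\ref{hyp}).

We apply Lemma~\ref{ranklemma} with $P=\Lambda^\perp$, $b=2k$ and $P_0=V_i^\perp$. By the definition of $V_{i+1}$, we have $P_1=V_{i+1}^\perp$. Let $\delta_i=\dim V_i/V_{i+1}$. Then every element of $V_{i+1}^\perp$ is the sum of an element of $V_i^\perp$ and of an element $u$ such that $\rank\Theta(u)\leq 4k\sqrt{2\delta_i}$.

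Now $\ell\in V_p^\perp$ and $V_0^\perp=0$. Using the last statement for $i=p-1,\ldots,0$, we can write $\ell=u_{p-1}+\ldots+u_0$ with $\rank\Theta(u_i)\leq 4k\sqrt{2\delta_i}$. Since $\sum\delta_i=k$ and $p\leq d$, (\ref{fullrank}) and the Cauchy-Schwarz inequality give
$$m\leq 4k\sum_{i=0}^{p-1}\sqrt{2\delta_i}\leq 4k\sqrt{2pk}\leq 4\sqrt{2d}\;k^{3/2}.$$
\end{proof}

Since $4\sqrt2<6$, Lemma~\ref{reduction} yields the lifting theorem.

\begin{cor}\label{lifting}
Let $X\subset\PP^N$ be cut out by forms of degree at most $d$, and let $H$ be a general hyperplane. If
$$N>r+6\sqrt d\,(r+1)^{3/2},$$
then every linear subspace of $X\cap H$ of codimension at most $r$ in $H$ lifts.
\end{cor}

\begin{rem}
The degree was used only to bound the length $p$ of the flag. For instance, suppose that the differentials of the equations of $X$ along a general member $\Lambda$ of the family span $\Lambda^\perp$. Then $p=1$, and the bound holds without the factor $\sqrt d$.
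\end{rem}

\section{How large can a linear space be, if it does not lift?}

For a single quadric, the dimension of the spaces of Example~\ref{quadric} is about equal to their codimension. With several quadrics one can do much better. The varieties that we use are the simplest varieties of complexes. Equations of the same shape appear in J.~McCullough's examples of ideals with few generators and large projective dimension \cite{Mc}.

\begin{prop}\label{complexes}
Let $h\geq 2$ and $k\geq h^2$, and set
$$m=h(k+1-h^2).$$
Then there is an intersection of $h$ quadrics in $K^{m+k}$ that carries a dominant family of type $(m,k)$ of maximal linear subspaces.
\end{prop}

\begin{proof}
Let $c=k-h^2+h\geq h$, and let
$$V=\Hom(K^c,K^h)\oplus K^c,\qquad X=\{(M,v)\in V\;|\;Mv=0\}.$$
For a subspace $S\subseteq K^c$ of dimension $h$ and an alternating bilinear map $B=(B_1,\ldots,B_h):S\times S\to K^h$, set
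$$\Lambda(S,B)=\{(M,v)\;|\;v\in S,\ \ Mu=B(v,u)\mbox{ for all }u\in S\}.$$
This is a linear space, and it lies on $X$ because $B(v,v)=0$. Its dimension is $h+h(c-h)=m$ and its codimension is $h^2+c-h=k$. The pairs $(S,B)$ form a vector bundle over a Grassmannian, hence an irreducible variety. Let $\Fam$ be a locally closed, dense subset of the set of all the spaces $\Lambda(S,B)$.

We show that $\Lambda=\Lambda(S,B)$ is maximal. Assume that $\Lambda+K(M_0,v_0)$ lies on $X$. Then
$$Mv_0+M_0v=0\qquad\mbox{for all }(M,v)\in\Lambda.$$
Taking $v=0$, we see that every $M$ that vanishes on $S$ vanishes on $v_0$. So $v_0\in S$, and after subtracting an element of $\Lambda$ from $(M_0,v_0)$ we may assume that $v_0=0$. Then $M_0v=0$ for all $v\in S$, that is, $(M_0,0)\in\Lambda$.

It remains to show that $\Fam$ is dominant. Every linear form on $V$ can be written as
$$\ell(M,v)=(Mu_1)_1+\ldots+(Mu_h)_h+w(v),$$
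where $u_1,\ldots,u_h\in K^c$, $w$ is a linear form on $K^c$, and the subscripts outside the parentheses denote coordinates in $K^h$. If $\ell$ is general, the vectors $u_i$ are independent. Let $S$ be their span, let $u_1^*,\ldots,u_h^*$ be the dual basis, and write $w|_S=\sum w_iu_i^*$. Set
$$B_1=-\Bigl(\sum_{i\geq 2}w_iu_i^*\Bigr)\wedge u_1^*,\qquad B_2=-w_1u_1^*\wedge u_2^*,\qquad B_3=\ldots=B_h=0,$$
where $(\alpha\wedge\beta)(v,u)=\alpha(v)\beta(u)-\alpha(u)\beta(v)$. For $(M,v)\in\Lambda(S,B)$ we get
$$\ell(M,v)=B_1(v,u_1)+B_2(v,u_2)+w(v)=0.$$
So a general hyperplane contains some $\Lambda(S,B)$. Since $\Fam$ is dense among these spaces, (\ref{proj}) has dense image.
\end{proof}

The same families consist of maximal subspaces of a suitable hypersurface.

\begin{prop}\label{hypersurface}
Let $h\geq 2$, $k\geq h^2+h$ and $m=h(k+1-h^2)$. For every $d\geq 3$ there is a form of degree $d$ on $K^{m+k}$ whose zero locus carries a dominant family of type $(m,k)$ of maximal linear subspaces.
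\end{prop}

\begin{proof}
Let $X$ and $\Fam$ be as in the previous proof, and let $I$ be the component of degree $d$ of the ideal generated by the $h$ quadrics. Notice that
$$m-k=(h-1)(k-h^2-h)\geq 0.$$
Fix $\Lambda\in\Fam$. The subspaces $\Lambda'\supset\Lambda$ of dimension $m+1$ form a projective space $\PP^{k-1}$. By maximality, on each $\Lambda'$ one of the quadrics is nonzero. Multiplying it by the forms of degree $d-2\geq 1$, we see that the restriction of $I$ to $\Lambda'$ has dimension at least $m+1$. So the forms of $I$ that vanish on a given $\Lambda'$ have codimension at least $m+1>k-1$ in $I$, and a general $F\in I$ vanishes on none of the spaces $\Lambda'$.

The hypersurface $F=0$ contains all the members of $\Fam$, and $\Lambda$ is maximal in it. Since maximality is an open condition, the members that are maximal in it form a nonempty open subset of $\Fam$. This subset is again dominant.
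\end{proof}

\begin{thm}\label{order}
For all $d\geq 2$ and $k\geq 8$,
$$\frac15\,k^{3/2}<\mu(k,d)<6\sqrt d\;k^{3/2}.$$
More precisely, for every $r\geq 7$ there is an $N>r+\frac15(r+1)^{3/2}$ and an $X\subset\PP^N$ with the following property: for a general hyperplane $H$, some linear subspace of $X\cap H$ of codimension $r$ in $H$ does not lift. One can take $X$ to be an intersection of quadrics, or the zero locus of a form of any given degree $d\geq 3$.
\end{thm}

\begin{proof}
The upper bound follows from Theorem~\ref{main}. For the rest, let $k=r+1$ and $h=\lfloor\sqrt{k/2}\rfloor$. Then $h\geq 2$ and $h^2+h\leq 2h^2\leq k$, so Propositions~\ref{complexes} and~\ref{hypersurface} apply. Moreover $h\geq\frac23\sqrt{k/2}$, hence
$$m=h(k+1-h^2)>\frac23\sqrt{\frac k2}\cdot\frac k2>\frac15\,k^{3/2}.$$
Here $N=m+k-1=m+r$. A general hyperplane contains a member of the family. That member has codimension $r$ in the hyperplane, and it does not lift because it is maximal in $X$.
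\end{proof}

\begin{rem}
For large $k$, the best choice is $h\sim\sqrt{k/3}$. It gives $m\sim\frac{2}{3\sqrt3}\,k^{3/2}$.
\end{rem}

\section{Forms of bounded slice rank}

The {\em slice rank} of a form $F$ on $V$ is the least $r$ such that $F=\ell_1G_1+\ldots+\ell_rG_r$ with $\ell_1,\ldots,\ell_r$ linear. Equivalently, it is the least codimension of a linear subspace on which $F$ vanishes. Since Grassmannians are complete, the forms of slice rank at most $r$ form a closed set.

\begin{defn}
Let $n(r,d)$ be the least integer $n$ with the following property. If $F$ is a form of degree $d$, in any number of variables, and its restriction to every subspace of dimension at most $n$ has slice rank at most $r$, then $F$ has slice rank at most $r$.
\end{defn}

Thus a form of slice rank greater than $r$, in at least $n(r,d)$ variables, keeps slice rank greater than $r$ on a general subspace of dimension $n(r,d)$. Moreover, set-theoretic equations for slice rank at most $r$ in any number of variables are obtained from those in $n(r,d)$ variables by linear substitutions.

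\begin{thm}\label{slice}
For all $r\geq 1$ and $d\geq 2$,
$$n(r,d)\leq\min\left\{\binom{r+2}{2},\;\; r+1+6\sqrt d\,(r+1)^{3/2}\right\}.$$
Moreover, $n(2,d)=5$.
\end{thm}

\begin{proof}
Let $n$ be the integer part of the right hand side, or let $n=5$ if $r=2$. Let $F$ be a form of degree $d$ on $V$, whose restrictions to the subspaces of dimension at most $n$ have slice rank at most $r$. We show by induction on $\dim V=N+1$ that $F$ has slice rank at most $r$. We may assume that $N\geq n$. Let $X$ be the zero locus of $F$, and let $H$ be a general hyperplane. By induction, $X\cap H$ contains a linear subspace of codimension at most $r$ in $H$. This subspace lifts, by Corollary~\ref{degreefree} or by Corollary~\ref{lifting}. Hence $X$ contains a linear subspace of codimension at most $r$ in $V$.

It remains to see that $n(2,d)\geq 5$. We need a form of degree $d$ on $\PP^4$ that vanishes on no plane, but vanishes on some line in each hyperplane. Recall that a smooth hypersurface of degree at least $2$ in $\PP^4$ contains no plane, and that every quadric or cubic surface contains a line. So for $d=2,3$ we take the equation of a smooth hypersurface. For $d\geq 4$ we take the product of the equations of a smooth quadric and of a smooth hypersurface of degree $d-2$.
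\end{proof}

Let $A$ be a multilinear form on $W_1\times\ldots\times W_d$. Its slice rank as a tensor is the least value of $\sum\dim W_i/U_i$, over all subspaces $U_i\subseteq W_i$ such that $A$ vanishes on $U_1\times\ldots\times U_d$.

\begin{cor}
If the tensor $A$ has slice rank greater than $r$, then so does its restriction to $U_1\times\ldots\times U_d$, for some subspaces $U_i\subseteq W_i$ of dimension at most $n(r,d)$.
\end{cor}

\begin{proof}
Regard $A$ as a form of degree $d$ on $V=W_1\oplus\ldots\oplus W_d$. The subspaces of a given codimension on which $A$ vanishes form a projective variety, and the torus that rescales the summands $W_i$ acts on it. If this variety is nonempty, the torus has a fixed point, which is a subspace of the form $U_1\oplus\ldots\oplus U_d$. So the slice rank of a tensor equals its slice rank as a form. Choose $U\subseteq V$ of dimension at most $n(r,d)$ on which the form has slice rank greater than $r$, and let $U_i$ be the projection of $U$ to $W_i$. Since $U\subseteq U_1\oplus\ldots\oplus U_d$, the result follows.
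\end{proof}

\begin{rem}
Polishchuk and Wang prove in \cite{PW} that, for a cubic of slice rank $s$, the intersection of all the subspaces of codimension $s$ on which it vanishes has codimension at most $s^2+(s+1)^2/4+s$. The slice rank drops by at most one on a hyperplane, and it drops only if the hyperplane contains one of these subspaces. Taking $s=r+1$, one obtains the quadratic bound for $n(r,3)$ mentioned in the introduction. Theorem~\ref{slice} lowers the exponent to $3/2$, and it does so in every degree.
\end{rem}

\begin{rem}\label{open}
The hypersurfaces of Proposition~\ref{hypersurface} do not show that $n(r,d)$ has order $r^{3/2}$. In the notation of Proposition~\ref{complexes}, they contain the linear space $v=0$, whose codimension $c$ is smaller than $k$. So some linear spaces of codimension $r=k-1$ in the general section fail to lift, but the hypersurface has other linear spaces of codimension $r$. For quadratic forms, $n(r,2)=2r+1$, since slice rank at most $r$ means rank at most $2r$. We leave open whether $n(r,d)$ grows linearly in $r$ for each fixed $d$.
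\end{rem}

\begin{thebibliography}{FGOV}

\bibitem[DES]{DES} H. Derksen, R.H. Eggermont and A. Snowden, {\em Topological noetherianity for cubic polynomials}, Algebra Number Theory {\bf 11} (2017).

\bibitem[D]{D} J. Draisma, {\em Topological Noetherianity of polynomial functors}, J. Amer. Math. Soc. {\bf 32} (2019).

\bibitem[F]{F} H. Flanders, {\em On spaces of linear transformations with bounded rank}, J. London Math. Soc. {\bf 37} (1962).

\bibitem[FGOV]{FGOV} C. Flavi, F. Gesmundo, A. Oneto and E. Ventura, {\em Polynomials of small slice rank and strength}, preprint (2025).

\bibitem[GP]{GP} L. Gruson and C. Peskine, {\em Section plane d'une courbe gauche: postulation}, in: Enumerative Geometry and Classical Algebraic Geometry, Progr. Math. {\bf 24}, Birkh\"auser (1982).

\bibitem[HU]{HU} C. Huneke and B. Ulrich, {\em General hyperplane sections of algebraic varieties}, J. Algebraic Geom. {\bf 2} (1993).

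\bibitem[K]{K} T. Karam, {\em High-rank subtensors of high-rank tensors}, preprint (2022).

\bibitem[KP]{KP} D. Kazhdan and A. Polishchuk, {\em Linear subspaces of minimal codimension in hypersurfaces}, Math. Res. Lett. {\bf 30} (2023).

\bibitem[L]{L} O.A. Laudal, {\em A generalized trisecant lemma}, in: Algebraic Geometry (Troms\o, 1977), Lecture Notes in Math. {\bf 687}, Springer (1978).

\bibitem[Mc]{Mc} J. McCullough, {\em A family of ideals with few generators in low degree and large projective dimension}, Proc. Amer. Math. Soc. {\bf 139} (2011).

\bibitem[PW]{PW} A. Polishchuk and C. Wang, {\em Linear subspaces in cubic hypersurfaces}, preprint (2022).

\bibitem[S]{S} B. Segre, {\em Sulle $V_n$ contenenti pi\`u di $\infty^{n-k}$ $S_k$}, I and II, Atti Accad. Naz. Lincei Rend. Cl. Sci. Fis. Mat. Nat. (8) {\bf 5} (1948).

\end{thebibliography}

\end{document}
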